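\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\restr}{\!\upharpoonright\!}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calT}{\mathcal T}
\newcommand{\HH}{\mathfrak H}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Hereditarily separable spaces and their squares]
{Hereditarily separable compact spaces and their squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

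\begin{document}

\begin{abstract}
Brech and Koszmider forced a compact scattered space of size $\aleph_2$
whose finite powers are all hereditarily separable. We determine how much
of this is possible at $\aleph_3$. In ZFC, every infinite compact scattered
space $K$ satisfies $|K|\leq s(K^2)^{++}$. If $|K|\geq\aleph_3$, then
$C(K)$ has an uncountable biorthogonal system, and every Asplund space of
density at least $\aleph_3$ has uncountable $\ep$-biorthogonal systems for
all $\ep>0$. In these statements $\aleph_3$ is optimal. On the other hand,
we force a compact scattered space of size $\aleph_3$ which is itself
hereditarily separable, so that $hL(K)\leq hd(K)^{++}$ can fail for compact
$K$. The forcing uses an analogue of the \emph{mangals} of Brooke-Taylor and Friedman.
\end{abstract}

\maketitle

\section{Introduction}

Under CH, Kunen constructed an uncountable compact scattered space $K$ all
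of whose finite powers are hereditarily separable (see \cite{Neg}). The
Banach space $C(K)$ is then a nonseparable Asplund space which is
hereditarily Lindel\"of in its weak topology, and so has no uncountable
biorthogonal system. Todorcevic \cite{Tod:Bio} showed that under Martin's
Maximum every nonseparable Banach space does have such a system. This leaves
the question whether ZFC alone provides one once the density is large
enough. Brech and Koszmider \cite{BK} proved that $\aleph_2$ is not large
enough, by forcing a space like Kunen's of height $\om_2$. Theirs was also
the first compact space whose hereditary Lindel\"of degree $hL$ exceeds the
successor of its hereditary density $hd$. To our knowledge, it has been open
whether either feature of their example can be had at $\aleph_3$.

We show that the two features have opposite fates. Every compact scattered
space $K$ of size at least $\aleph_3$ has an uncountable discrete subset in
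its square, and $C(K)$ has an uncountable biorthogonal system
(Theorem~\ref{Square}). Thus $\aleph_2$ is the exact bound for spaces of
Kunen's kind, and likewise for superatomic Boolean algebras without
uncountable irredundant sets. An approximate version holds for all Asplund
spaces (Theorem~\ref{Asplund}); we do not settle the question for arbitrary
Banach spaces. In contrast, it is consistent that there is a compact
scattered $K$ with $hd(K)=\aleph_0$ and $hL(K)=\aleph_3$
(Theorem~\ref{HS}).

Our forcing has a parallel in the work of Brooke-Taylor and
Friedman \cite{BTF} on morasses. They call a level of a morass a
\emph{mangal} if every tree edge that crosses it factors through it. The
part below a mangal can be exchanged without disturbing the part above, and
this lets them meet a requirement after the generic has been chosen. We use
a relative form of the notion, in which a level need only be a mangal
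between specified places below and above it. In the forcing, mangals are
imposed, and they allow a copy of a condition to be grafted underneath it.
In the ZFC argument we use the same name for loosely analogous objects,
which allow the
early terms of a biorthogonal system to be chosen after the later ones have
been provided for. No theorem of \cite{BTF} is needed.

Our forcing has several other debts. It descends from that of Baumgartner
and Shelah \cite{BS}, in the form used in \cite{Rab}, \cite{JS} and
\cite{BK}. The device of securing hereditary separability by an asymmetric
amalgamation is from \cite{BK}. Levels through which neighbourhoods factor
occur in the constructions of heights below $\om_3$ in \cite{Mar},
\cite{EV} and \cite{MS}, and elementary submodels are used as side
conditions for height $\om_2$ in \cite{VV}. We use Todorcevic's walks on
ordinals \cite{Tod:Walks}. Our side conditions are special cases of his
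matrices of models \cite{Tod:Dir} (see also \cite{AM}), shaped like finite
pieces of the semimorasses of Koszmider \cite{Kos} and Soukup \cite{Sou}.
Section~\ref{Bio} can be read independently of the rest.

\section{Preliminaries: walks and towers}

Until the end of Section~\ref{Forcing} we assume CH and $\square_{\om_2}$,
both of which hold in $L$. Fix $\vec C=\langle C_\ga\mid\ga<\om_3\rangle$
with $C_0=\emptyset$, $C_{\ga+1}=\{\ga\}$, and $C_\ga$ club in $\ga$ for
limit $\ga$. Write $\de\sqsubset\ga$ if $\de<\ga$ is a limit point of
$C_\ga$, and $\de\sqsubseteq\ga$ if $\de\sqsubset\ga$ or $\de=\ga$. We
require that $h(\ga)=\ot(C_\ga)$ be at most $\om_2$, and that
$C_\de=C_\ga\cap\de$ whenever $\de\sqsubset\ga$. Note that then
$h(\de)<\om_2$. For $\al<\ga$ let
\[
\ga[\al]=\min(C_\ga\sm\al),
\]
the first step of the walk from $\ga$ to $\al$. The \emph{index} of
$\al\in C_\ga$ is $\ot(C_\ga\cap\al)$.

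\begin{defn}
A finite set $a\subseteq\om_3$ is \emph{closed} if $0\in a$, and $\ga[\al]$
and $\sup(C_\ga\cap\al)$ belong to $a$ for all $\al<\ga$ in $a$.
\end{defn}

\begin{lemma}\label{Closed}\
\begin{enumerate}
\item Every finite subset of $\om_3$ is contained in a closed set.
\item Let $a$ be closed, $\al\notin a$, $\al<\ga\in a$ and
$\be=\min(a\sm\al)$. Either $\be<\ga$ and $C_\ga\cap[\al,\be)=\emptyset$,
so that $\ga[\al]=\ga[\be]$; or $\be\sqsubseteq\ga$, so that
$\ga[\al]=\be[\al]$.
\item If $a$ is closed and $\de\sqsubset\ga\in a$, then $a\cup\{\de\}$ is
closed.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We show by induction on $\ga$ that a finite $a\subseteq\ga+1$ lies in a
closed subset of $\ga+1$. We may assume that $\ga>0$ and $0\in a$. Let
$\xi=\ga[\max(a\cap\ga)]$. Let $\de\leq\xi$ be largest with
$\de\sqsubset\ga$, or $0$ if there is no such ordinal. Then
$F=C_\ga\cap[\de,\xi]$ is finite. Take a closed $a'\subseteq\xi+1$
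containing $(a\cap\ga)\cup F$. As $C_\ga\cap(\xi+1)=C_\de\cup F$, the set
$a'\cup\{\ga\}$ is closed.

(b) If $\be<\ga$ and $C_\ga$ meets $[\al,\be)$, then $\sup(C_\ga\cap\be)$
lies in $a\cap[\al,\be]=\{\be\}$.

(c) Suppose $\de\notin a$, and let $\be=\min(a\sm\de)$. By (b),
$\de\sqsubset\be$. For $\al\in a\cap\de$, the pair $(\al,\de)$ yields the
same two ordinals as $(\al,\ga)$. For $\ga'\in a\sm\de$, by (b) the pair
$(\de,\ga')$ yields either the same ordinals as $(\be,\ga')$, or $\de$
twice.
\end{proof}

Let $\HH=\langle H_{\om_3},\in,\vec C,<^*\rangle$, where $<^*$ is a
well-order. For $M\prec\HH$, we write $\min(M\sm\al)$ for the least ordinal
in $M\cap[\al,\om_3)$. If $\ga\in M$, an element of $C_\ga$ is in $M$ if
and only if its index is.

\begin{lemma}\label{Step}
Let $M\prec\HH$, $\al<\ga\in M$ and $\de=\min(M\sm\al)$. Either
$\de\leq\ga[\al]=\ga[\de]\in M$, or $\ga[\al]<\de\sqsubseteq\ga$.
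\end{lemma}
\begin{proof}
If $\de\leq\ga[\al]$, the first alternative is clear. Otherwise
$\sup(C_\ga\cap\de)$ lies in $M\cap[\al,\de]=\{\de\}$.
\end{proof}

A \emph{model} is a countable $M\prec\HH$, and its \emph{rank} is
$\rk(M)=M\cap\om_1$. Considering the $<^*$-least map of $\om_1$ onto $\mu$,
we see that for models $M$ and $M'$,
\begin{equation}\label{Rank}
\rk(M)\leq\rk(M')\text{ and }\mu\in M\cap M'\cap\om_2
\quad\text{imply}\quad M\cap\mu\subseteq M'.
\end{equation}

\begin{defn}
By recursion, a \emph{tower with top $Y$} is a finite set $\calT$ of models
such that $Y\in\calT$, all other members of $\calT$ are elements of $Y$,
and $\calT\sm\{Y\}$ is either empty or the union of twin towers. Towers
$\calT_0,\calT_1$ with tops $Y_0,Y_1$ are \emph{twins} if there is an
isomorphism $\Psi:Y_0\to Y_1$ fixing $Y_0\cap Y_1$ pointwise such that
$\calT_1=\{\Psi``M\mid M\in\calT_0\}$, and
\[
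Y_0\cap Y_1\cap\om_2\ <\ (Y_0\sm Y_1)\cap\om_2\ <\ (Y_1\sm Y_0)\cap\om_2.
\]
\end{defn}

We allow $\calT_0=\calT_1$, so any model which has a tower as an element
can be put on top of it. For $i<2$, the \emph{folding map}
$\psi_i:Y_0\cup Y_1\to Y_i$ is the identity on $Y_i$ and the isomorphism on
$Y_{1-i}$. If $M\in\calT_0\cup\calT_1$, then $\psi_i``M$ is a member of
$\calT_i$ of the same rank, and it includes $M\cap Y_i$.

\begin{lemma}\label{Tower}
Let $\calT$ be a tower and $M,N\in\calT$.
\begin{enumerate}
\item If $\calT'\in N$ is a tower including $\calT\cap N$, then
$\calT\cup\calT'$ is contained in a tower with the same top as $\calT$.
\item If $\rk(M)<\rk(N)$, then $M\cap N\subseteq M'$ for some model
$M'\in N$.
\item A common limit point $\tau<\om_2$ of $M$ and $N$ is a limit point of
$M\cap N$.
\item The closure of a finite subset of $\om_2$ under the partial maps
$\nu\mapsto\min((M'\cap\om_2)\sm\nu)$, for $M'\in\calT$, is finite.
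\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a)--(c) by induction on $\calT$. For (a), if $N$ is the top, take
$\calT'\cup\{N\}$. If $N\in\calT_i$, enlarge $\calT_i$ by induction and
copy the result to the other twin. For (b), if $N$ is the top, take $M'=M$.
If $N\in\calT_i$, apply the induction hypothesis to $\psi_i``M$.

For (c), the only nontrivial case is $M\in\calT_0$ and $N\in\calT_1$, or
the reverse. Since $\tau$ is a limit point of $Y_0$, no ordinal of
$Y_1\sm Y_0$ lies below $\tau$. So $\psi_0$ fixes the cofinal subset
$Y_1\cap\tau$ of $\tau$ pointwise, and $(\psi_0``N)\cap\tau=N\cap\tau$. Now
use the induction hypothesis in $\calT_0$.

If (d) fails, K\"onig's Lemma gives a strictly increasing sequence with
$\nu_{n+1}=\min(M_n\sm\nu_n)$ and $M_n\in\calT$. We may assume that each
$M_n$ occurs infinitely often. Let $\tau=\sup_n\nu_n$, and let $M_k$ have
least rank. By (c) and (\ref{Rank}), $M_k\cap\tau\subseteq M_{k+1}$. Hence
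$\nu_{k+2}=\nu_{k+1}$, a contradiction.
\end{proof}

The next lemma is our reason for restricting attention to towers. Given
$\nu<\om_2$, join two models by an edge if they share an ordinal in
$(\nu,\om_2)$. A family of models is \emph{$\nu$-connected} if none of them
contains $\nu$ and the resulting graph on it is connected.

\begin{lemma}\label{Cluster}
Let $\calT$ be a tower, $N\in\calT$ and $\nu\in N\cap\om_2$. Suppose that
$\calC\subseteq\calT$ is $\nu$-connected and has a member of rank at least
$\rk(N)$. Then there is a $W\prec\HH$ with $N\cap\bigcup\calC\subseteq W$
and $W\cap\om_2\subseteq\nu$.
\end{lemma}
\begin{proof}
We induct on $\calT$. The top contains $\nu$, so it is not in $\calC$, and
by the hypothesis on ranks it is not $N$. Say $N\in\calT_i$, and let
$R=Y_0\cap Y_1\prec\HH$.

If $\nu\in R$, then $\{\psi_i``M\mid M\in\calC\}$ is $\nu$-connected and
its union includes $N\cap\bigcup\calC$, so the induction hypothesis
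applies. If $\nu\notin R$, then $R\cap\om_2\subseteq\nu$, as $R\cap\om_2$
is an initial segment of $Y_i\cap\om_2$. Thus no edge joins a member of
$\calT_0$ to a member of $\calT_1$. Either $\calC\subseteq\calT_i$ and we
use induction, or $\calC\subseteq\calT_{1-i}$ and we take $W=R$.
\end{proof}

If $\calA$ is a subset of a tower, call a closed set $c$
\emph{$\calA$-closed} if $\min(M\sm\al)\in c$ whenever $M\in\calA$,
$\ga\in M\cap c$ and $\al\in C_\ga\cap c$.

\begin{lemma}\label{Sat}
Every closed $a$ is contained in an $\calA$-closed $c$ such that each
$\de\in c\sm a$ satisfies $\de\sqsubset\ga$ for some $\ga\in a$.
\end{lemma}
\begin{proof}
Let $I$ be the closure, as in Lemma~\ref{Tower}(d), of the set of all
$\ot(C_\ga\cap\al)$ with $\al<\ga$ in $a$. Let $c$ consist of $a$ and all
$\de$ such that $h(\de)\in I$ and $\de\sqsubset\ga$ for some $\ga\in a$.
This is closed by Lemma~\ref{Closed}(c).

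Let $M,\ga,\al$ be as in the definition, with $\ga\sqsubseteq\ga_0\in a$.
The index $\nu$ of $\al$ in $C_\ga$ is in $I$. This is clear if $\al\in a$.
Otherwise Lemma~\ref{Closed}(b) gives
$\al\sqsubset\min(a\sm\al)\sqsubseteq\ga_0$, so $\nu=h(\al)$. By
Lemma~\ref{Step}, $\de=\min(M\sm\al)$ is $\al$ or $\ga$, or else
$\de\sqsubset\ga$. In the last case $h(\de)=\min(M\sm\nu)\in I$.
\end{proof}

\section{Basic definitions}

A \emph{point} is a pair $u=\langle\al,n\rangle\in\om_3\times\om$, and its
\emph{level} is $l(u)=\al$. The symbol $*$, which we do not count as a
point, will become the point at infinity. For a set $X$ of points, $X_\ga$
is the set of its members of level $\ga$.

\begin{defn}
A \emph{diagram} $d$ consists of a finite set $X$ of points and maps
$\pi_\ga:X\cup\{*\}\to X_\ga\cup\{*\}$ for $\ga<\om_3$, such that
$\pi_\ga*=*$ and, for $u\in X$ of level $\al$,
\begin{description}
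\item[D.1] $\pi_\al u=u$, and $\pi_\ga u=*$ for $\ga<\al$;
\item[D.2] $\pi_\ga u=\pi_\ga\pi_{\ga[\al]}u$ for $\ga>\al$.
\end{description}
For $w\in X$ we put $U(w)=\{u\in X\mid\pi_{l(w)}u=w\}$.
\end{defn}

Superscripts will indicate the diagram where necessary. The \emph{levels of
$d$} are the levels of its points. Call $(u,\ga)$ an \emph{edge} if
$l(u)\in C_\ga$. The values $\pi_\ga u$ at edges may be prescribed freely,
and D.2 then determines all other values by composition along walks. A walk
between two members of a closed set stays in that set.

\begin{defn}
A diagram $e$ \emph{extends} $d$ if $X^d\subseteq X^e$ and there is a map
$u\mapsto u^\circ$ from $X^e$ to $X^d\cup\{*\}$, the identity on $X^d$,
such that
\[
u\in U^e(w)\longleftrightarrow u^\circ\in U^d(w)
\qquad\text{for all }w\in X^d.
\]
We call $u^\circ$ the \emph{type} of $u$ over $d$, and give $*$ the type
$*$.
\end{defn}

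Types are unique, since $w$ is the only point of $U(w)$ of level at least
$l(w)$. Extension is transitive, and types compose.

\begin{defn}
Let $l(u)\leq\de\leq\ga$. We say that $\de$ is a \emph{mangal for
$(u,\ga)$} if $\pi_\ga u=\pi_\ga\pi_\de u$. For $M\prec\HH$ and $\ga\in M$,
the diagram \emph{respects $M$ at $(u,\ga)$} if $\min(M\sm l(u))$ is a
mangal for $(u,\ga)$. It \emph{respects $M$} if it does so at all such
pairs.
\end{defn}

Thus D.2 says that each step of a walk is a mangal. An \emph{$M$-edge} is
an edge $(u,\ga)$ with $\ga\in M$ and $l(u)<\min(M\sm l(u))<\ga$. For such
an edge, $\min(M\sm l(u))\sqsubset\ga$ by Lemma~\ref{Step}.

\begin{lemma}\label{Edge}
If $d$ respects $M$ at all $M$-edges $(u,\ga)$ with $l(u)\geq\al_0$, then
it respects $M$ at all pairs $(u,\ga)$ with $\al_0\leq l(u)\leq\ga\in M$.
In particular, every diagram respects every $M\prec\HH$ with
$\om_1\subseteq M$.
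\end{lemma}
\begin{proof}
We induct on $\ga$. Let $\al=l(u)$ and $\de=\min(M\sm\al)$. We may assume
that $\al<\de<\ga$; put $\xi=\ga[\al]$. In the two cases of
Lemma~\ref{Step} we have, respectively,
\begin{align*}
\pi_\ga u&=\pi_\ga\pi_\xi u=\pi_\ga\pi_\xi\pi_\de u=\pi_\ga\pi_\de u,\\
\pi_\ga u&=\pi_\ga\pi_\xi u=\pi_\ga\pi_\de\pi_\xi u=\pi_\ga\pi_\de u.
\end{align*}
The middle equality is the induction hypothesis in the first line, and the
assumption on edges in the second. If $\om_1\subseteq M$ there are no
$M$-edges, since $\de\in M$ and $h(\de)<\om_2$ imply $C_\de\subseteq M$.
\end{proof}

\section{Forcing a hereditarily separable space}\label{Forcing}

\subsection{Definitions}

\begin{defn}
A condition in $\PP$ is a pair $p=\langle d^p,\calA^p\rangle$, where
$\calA^p$ is a subset of some tower and $d^p$ is a diagram respecting every
member of $\calA^p$. We set $q\leq p$ if $d^q$ extends $d^p$ and
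$\calA^q\supseteq\calA^p$.
\end{defn}

We write $X^p$ and $\pi^p_\ga$ for the components of $d^p$. Deleting the
points of level greater than $\theta$ from $q$ gives a condition
$q\restr\theta$. It extends any $p\geq q$ whose levels are at most
$\theta$. If $N$ is a model and $p\in N$, then
$\langle d^p,\calA^p\cup\{N\}\rangle$ is a condition, provided that $N$ has
as an element a tower including $\calA^p$.

\subsection{A ``thread construction''}

Suppose that the levels of a diagram lie in a closed set $c$, that $z$ is
one of its points, and that $\al_0\leq l(z)$. Write $z^\ga=\pi_\ga z$ for
$\ga\geq l(z)$. A \emph{thread for $z$ on $c$ down to $\al_0$} is a choice
of points $z^\xi$ of level $\xi$, for $\xi\in c\cap[\al_0,l(z))$, such that
$\pi_\ga z^\xi=z^\ga$ whenever $\ga\in c$ and $\xi\in C_\ga$. We also put
$*^\ga=*$.

\begin{lemma}\label{Thread}
Given such a thread, let $\al\in c\cap[\al_0,l(z)]$ and $\ga\in c\sm\al$.
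\begin{enumerate}
\item We have $\pi_\ga z^\al=z^\ga$.
\item Suppose that $\ga\in M$, that $\de=\min(M\sm\al)\in c$, and that the
diagram respects $M$ at $(z,\ga)$ if $l(z)\leq\ga$. Then
$\pi_\ga z^\de=z^\ga$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we induct on $\ga>\al$. With $\xi=\ga[\al]$ we have
$\pi_\ga z^\al=\pi_\ga z^\xi$. If $\xi<l(z)$, this is $z^\ga$ by
definition. Otherwise $\xi=\ga[l(z)]$, and it is $z^\ga$ by D.2. Part (b)
follows from (a) if $\de\leq l(z)$. Otherwise $\de=\min(M\sm l(z))$, and it
is the hypothesis.
\end{proof}

\begin{lemma}\label{Dense}
Let $p\in\PP$, and let $c$ be an $\calA^p$-closed set containing its
levels.
\begin{enumerate}
\item For $z\in X^p$ and $\al_0\leq l(z)$, adding a thread of new points
for $z$ on $c$ down to $\al_0$, with all old values unchanged, gives a
condition $q\leq p$. The new points have type $z$ over $p$.
\item There is a $q\leq p$ whose set of levels is $c$, such that
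$\pi^q_\ga u\neq*$ whenever $u\in X^q$ and $l(u)\leq\ga\in c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The definition of a thread prescribes the values at the new edges. The
claim about types follows from Lemma~\ref{Thread}(a). The members of
$\calA^p$ are respected by Lemmas \ref{Edge} and \ref{Thread}(b).

(b) Add a new point $\infty_\ga$ at each level $\ga\in c$. For $\al\leq\ga$
in $c$, let $\pi^q_\ga$ act on $X^p_\al\cup\{\infty_\al\}$ as $\pi^p_\ga$
acts on $X^p_\al\cup\{*\}$, with $\infty_\al$ and $\infty_\ga$ in place of
$*$. Every factorisation among three levels of $c$ is preserved. So D.2
holds, and Lemma~\ref{Edge} shows that $\calA^p$ is respected. The new
points have type $*$.
\end{proof}

\subsection{Grafting}\label{Grafting}

Let $\chi$ be a large regular cardinal, let $N^*\prec H_\chi$ contain $\HH$
and $\PP$, and let $N=N^*\cap H_{\om_3}$. Let $q\in\PP$. We assume either
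that $N^*$ is countable and $N\in\calA^q$, or that $N^*$ has size
$\aleph_1$ and is closed under countable sequences. In both cases $q$ and
its extensions respect $N$. Fix $\theta\in N\cap\om_3$ such that all levels
of $q$ which lie in $N$ are at most $\theta$.

We first \emph{prepare} $q$. Take a closed set $a$ containing $\theta$ and
the levels of $q$, and let
\[
V=\{\min(N\sm\al)\mid\al\in(a\cap\theta)\sm N\},
\qquad\si_v=\sup(N\cap v)\quad(v\in V).
\]
Each $v\in V$ has uncountable cofinality, and $\si_v\sqsubset v$ and
$\si_v\notin N$. If $v=\min(N\sm\al)$ as above and $\ga$ is the least
member of $a\cap N$ above $\al$, then $\ga[\al]\notin N$, so
$v\sqsubseteq\ga$ by Lemma~\ref{Step}. By Lemma~\ref{Closed}(c) we may
therefore add every $v$ and $\si_v$ to $a$. Next take $c\supseteq a$ as in
Lemma~\ref{Sat}. For each $v$ and each point $z$ with level in $[\si_v,v)$,
extend $q$ by a thread for $z$ on $c$ down to $\si_v$. Finally, add
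$c\cap[\si_v,v)$ to $a$ for each $v$. We keep the names $q$ and $a$. The
set $a$ is still closed and contains the levels of $q$. Neither $V$ nor the
set of levels of $q$ in $N$ has changed.

Now $a\cap(\theta+1)$ is the union of the \emph{root}
$a^0=a\cap N\cap(\theta+1)$ and the \emph{blocks} $a\cap[\si_v,v)$. Thanks
to the threads, there is a function $t$ assigning to each point $w$ with
level in the block of $v$ a point $t(w)$ such that
\begin{equation}\label{Section}
l(t(w))=\si_v\quad\text{and}\quad\pi^q_vt(w)=\pi^q_vw.
\end{equation}
Fix any such function, and put $t(*)=*$.

A \emph{reflection} consists of a condition $r\in N^*$ and an order
isomorphism $f$ of $a\cap(\theta+1)$ onto a closed set $b\in N^*$, with the
following properties. The map $f$ is the identity on $a^0$; it preserves
the relations
\[
\al\in C_\ga\qquad\text{and}\qquad
C_\ga\cap(\al+1)=C_\be\cap(\al+1)
\]
and their negations; and
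$\langle\al,n\rangle\mapsto\langle f(\al),n\rangle$, also denoted $f$,
carries the diagram of $q\restr\theta$ to $d^r$. We put $f(*)=*$. These
requirements on $r$ and $b$ involve only $a^0$ and a finite pattern. Apart
from membership in $N^*$, they are met by $q\restr\theta$ and
$a\cap(\theta+1)$. By elementarity, any property of this pair with
parameters in $N^*$ is shared by some reflection.

The image of the block of $v$, its \emph{reflected block}, lies between
$\max(a\cap\si_v)=\max(a^0\cap v)$ and $\si_v$. By the previous remark we
can place it arbitrarily high below $\si_v$, for all $v$ at once. So we may
and do require of every reflection that, for $v\in V$ and $M\in\calA^q$,
the ordinal $f(\si_v)$ lies strictly above those of the sets
\begin{equation}\label{Clear}
M\cap\si_v,\qquad M\cap N\cap\si_v,\qquad
\{\min(M\sm\al)\mid\al\in a\}\cap\si_v
\end{equation}
which are bounded in $\si_v$. If $N$ is uncountable, then $\si_v$ has
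uncountable cofinality and all three are bounded. If $N$ is countable, a
model $M'\in N$ has $\sup(M'\cap v)<\si_v$. Hence Lemma~\ref{Tower}(b)
gives, for $M\in\calA^q$,
\begin{equation}\label{Large}
\text{if $M\cap N$ is cofinal in $\si_v$, then $\rk(M)\geq\rk(N)$.}
\end{equation}

We now join $r$ to $q$ through the mangals $\si_v$ and $v$. This
corresponds to the replacement of initial segments in \cite{BTF}. Define
maps $\rho_q$ and $\rho_r$ on $X^q\cup X^r\cup\{*\}$, equal to the identity
on $X^q\cup\{*\}$ and $X^r\cup\{*\}$ respectively, by
\begin{align*}
\rho_qu&=t\big(f^{-1}(\pi^r_{v[l(u)]}u)\big)
 &&\text{if $l(u)$ is in the reflected block of $v$},\\
\rho_ru&=\pi^q_vu&&\text{if $l(u)$ is in the block of $v$},\\
\rho_ru&=*&&\text{if }l(u)>\theta.
\end{align*}
The \emph{graft} $e$ has the points $X^q\cup X^r$, and
\[
\pi^e_\ga=\pi^q_\ga\rho_q\quad\text{if }\ga\notin b\sm a,\qquad\qquad
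\pi^e_\ga=\pi^r_\ga\rho_r\quad\text{if }\ga\notin a\sm b.
\]

\begin{lemma}\label{Graft}
The set $a\cup b$ is closed, and $e$ is a diagram extending $d^q$ and
$d^r$, with types given by $\rho_q$ and $\rho_r$. It respects every
$M\in\calA^r$. It respects every $M\in\calA^q$ at those $M$-edges $(u,\ga)$
with $\ga\notin b\sm a$.
\end{lemma}
\begin{proof}
We first check that the two formulas for $\pi^e_\ga u$ agree. Both give $*$
if $\ga\notin a\cup b$ or $\ga<l(u)$. The only remaining case of interest
is that $l(u)$ is in the block or reflected block of $v$, and
$v\leq\ga\in a^0$. In $q$ the level $v$ is a mangal between its block and
$\ga$, as $q$ respects $N$, and $f$ transfers this to $r$. So it is enough
to consider $\ga=v$, where the agreement follows from the definitions,
(\ref{Section}) and D.2. Now D.1 and the statement about types are clear.

For closure and D.2, let $\al<\ga$ be in $a\cup b$, and let $u$ be any
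point of level $\al$. There is nothing to do if both ordinals are in $a$ or
both are in $b$. Suppose that $\ga\in a$ and that $\al$ is in the reflected
block of $v$, and apply Lemma~\ref{Closed}(b) to $a$, with $\be=\si_v$. In
the first case, $(\al,\ga)$ yields the same two ordinals as $(\si_v,\ga)$,
and D.2 for $u$ follows from D.2 for $\rho_qu$ in $q$. In the second,
$(\al,\ga)$ yields the same ordinals as $(\al,v)$, and these are in $b$.
Here D.2 holds because $\rho_q\pi^r_{v[\al]}u=\rho_qu$. If $\ga\in b$ and
$\al$ is in the block of $v$, we argue in the same way with $b$ and
$\be=v$, using $\rho_r\pi^q_{v[\al]}u=\rho_ru$.

Let $M\in\calA^r$, so that $M\subseteq N$, and let $l(u)\leq\ga\in M$. If
$\ga\notin b$, then $e$ has no points of level $\ga$. If $\ga\in b$, the
second formula applies to both $\ga$ and $\de=\min(M\sm l(u))$. Since
$\rho_ru$ is $*$ or has level $\min(N\sm l(u))$, the required identity is
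inherited from $r$.

Finally let $M\in\calA^q$, and let $(u,\ga)$ be an $M$-edge with
$\ga\notin b\sm a$. We may assume that $\ga\in a$. Put $\al=l(u)$ and
$\de=\min(M\sm\al)$. If $\al\in a$, then $\de\notin b\sm a$ by
(\ref{Clear}), and the identity is inherited from $q$. Otherwise $\al$ is
in the reflected block of some $v$, and $\si_v\sqsubseteq\ga$ by
Lemma~\ref{Closed}(b). It suffices to show that
$M\cap[\al,\si_v)=\emptyset$. For then $\de=\min(M\sm\si_v)\notin b\sm a$,
and the identity follows from that for $\rho_qu$ in $q$.

If $M$ meets $[\al,\si_v)$, it is cofinal in $\si_v$ by (\ref{Clear}), and
so $N$ is countable. The set $C_{\si_v}$ is an initial segment of both
$C_\ga\in M$ and $C_v\in N$. So $\tau=h(\si_v)$ is a limit point of $M$ and
of $N$. By Lemma~\ref{Tower}(c), $M\cap N$ is cofinal in $\tau$, and hence
in $\si_v$. By (\ref{Large}) and (\ref{Rank}), $N\cap\tau\subseteq M$. But
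the index of $\al$ lies in $N\cap\tau$, so $\al\in M$, a contradiction.
\end{proof}

\subsection{Cardinal preservation}

\begin{prop}\label{CC}
The poset $\PP$ is $\om_2$-cc.
\end{prop}
\begin{proof}
Suppose that $A$ is an antichain of size $\aleph_2$, and let
$\theta<\om_3$ bound the levels of its members. By CH there is an $N^*$ of
size $\aleph_1$ as in Subsection~\ref{Grafting} with $A,\theta\in N^*$.
Take $p\in A\sm N^*$ and prepare it, obtaining $q\leq p$. Let
$\calT\supseteq\calA^q$ be a tower with top $Y$, and let $R=Y\cap N$. Then
$R\in N^*$. So is a code for the isomorphism type of $Y$ with predicates
for the members of $\calT$ and constants for the members of $R$.

By elementarity there is a reflection $r$ which extends some
$p'\in A\cap N^*$, and such that $\calA^r$ lies in a tower $\calT'\in N^*$
isomorphic to $\calT$ over $R$. Its top $Y'$ is a subset of $N$, so
$Y\cap Y'=R$. Since $N\cap\om_2$ is an ordinal, $R\cap\om_2$ is an initial
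segment of $Y\cap\om_2$, and hence of $Y'\cap\om_2$. Also
$Y'\cap\om_2<(Y\sm R)\cap\om_2$. Thus $\calT'$ and $\calT$ are twins, and
$\calA^q\cup\calA^r$ lies in a tower.

By (\ref{Clear}), no member of $\calA^q$ meets $b\sm a$. So Lemmas
\ref{Graft} and \ref{Edge} show that $\langle e,\calA^q\cup\calA^r\rangle$
is a condition. It extends the distinct members $p$ and $p'$ of $A$, a
contradiction.
\end{proof}

When $N$ is countable, the members of $\calA^q$ may meet the reflected
blocks, and the graft has to be repaired by inserting further mangals. The
next proposition does this. It will give both properness and hereditary
separability.

\begin{prop}\label{Main}
Let $N^*$ be countable as in Subsection~\ref{Grafting}, let $q\leq p$, and
suppose that $N\in\calA^q$. Assume that the levels of $p$ are bounded by an
element of $N\cap\om_3$, that $x\in X^p\cup\{*\}$, and that
$\langle p,x\rangle\in E\in N^*$. Then there are
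$\langle p',x'\rangle\in E\cap N^*$ and $s\leq q,p'$ such that in $s$ the
type of $x'$ over $p$ is $x$.
\end{prop}
\begin{proof}
Suppose first that $x$ is a point with $l(x)\notin N$, and let
$v=\min(N\sm l(x))$. By Lemma~\ref{Dense}(b) we may assume that
$w=\pi^q_{v[l(x)]}x\neq*$. Choose $\theta\in N$ above the levels of $p$ and
those levels of $q$ which are in $N$, and prepare $q$. Since
$\pi^q_vx^{\si_v}=\pi^q_vx=\pi^q_vw$, we may choose $t$ with
$t(w)=x^{\si_v}$. In any graft we then have $\rho_qf(x)=x^{\si_v}$, so
$f(x)$ has type $x$ over $p$. If instead $x=*$ or $l(x)\in N$, we choose
$\theta$ and prepare $q$ in the same way. Then any $t$ will do, as
$f(x)=x$.

Fix a tower $\calT\supseteq\calA^q$. Choose reflections $r_n,f_n$ for
$n<\om$ such that
\begin{itemize}
\item $r_n$ extends some $p'$ with
$\langle p',f_n(x)\rangle\in E\cap N^*$;
\item $\calA^{r_n}\cup(\calT\cap N)$ lies in a tower belonging to $N$;
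\item each reflected block of $f_{n+1}$ lies above the corresponding one of
$f_n$.
\end{itemize}
There are $n<m$ such that $f_n(\al)\in M\leftrightarrow f_m(\al)\in M$ for
all $\al\in a\cap(\theta+1)$ and $M\in\calA^q$. Let $r=r_n$, let $b$ be the
range of $f_n$, and let $e$ be the graft. For $\ga\in b$ write
$\ga'=f_m(f_n^{-1}(\ga))$. By Lemma~\ref{Tower}(a),
$\calA=\calA^q\cup\calA^r$ lies in a tower. It remains to extend $e$ to a
diagram which respects every member of $\calA$.

\medskip\noindent\textbf{Claim 1.}
\emph{Let $M\in\calA^q$ and $\ga\in M\cap(b\sm a)$.
\begin{enumerate}
\item If $h(\ga)<\om_2$, then $C_\ga\cap N\subseteq M$.
\item $C_\ga\cap a^0\subseteq M$.
\item If $\al\in C_\ga$ is in the reflected block of $v$ and
$C_\ga\cap(\al+1)=C_v\cap(\al+1)$, then $\al\in M$.
\end{enumerate}}

By (\ref{Clear}) and (\ref{Large}) we have $\rk(M)\geq\rk(N)$, and (a)
follows from (\ref{Rank}). Both $\ga$ and $\ga'>\ga$ are in $M\cap N$.
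Applying (\ref{Rank}) to $\ot(C_{\ga'}\cap\ga)$ gives
$C_{\ga'}\cap\ga\cap N\subseteq M$. This proves (b), since
$C_\ga\cap a^0\subseteq C_{\ga'}$. In (c), the sets $C_{\ga'}$ and $C_v$
agree up to $\al'>\al$, so again $\al\in C_{\ga'}\cap\ga\cap N$.

\medskip
A \emph{defect at $\al$} is a triple $\langle M,\al,\be\rangle$ with
$M\in\calA^q$, $\al,\be\in b\sm a$, $\be\in M$ and $\al\in C_\be\sm M$.

\medskip\noindent\textbf{Claim 2.}
\emph{If $M\in\calA$, then $e$ respects $M$ at each $M$-edge $(u,\ga)$ such
that $\langle M,l(u),\ga\rangle$ is not a defect.}

\smallskip
By Lemma~\ref{Graft} we may assume that $M\in\calA^q$, $\ga\in b\sm a$ and
$\al=l(u)\in a$. By Claim 1(b), $\al$ is in the block of some $v$. Then
$v\sqsubset\ga$ by Lemma~\ref{Step} for $N$, so $v\in M$ by Claim 1(b).
Thus $\de=\min(M\sm\al)$ lies in $[\al,v]$, and $\pi^e_\de u=\pi^q_\de u$.
As $q$ respects $M$,
\[
\rho_r\pi^e_\de u=\pi^q_v\pi^q_\de u=\pi^q_vu=\rho_ru,
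\]
and applying $\pi^r_\ga$ proves the claim.

\medskip
Let $D=\langle M,\al,\be\rangle$ be a defect, and let $\nu$ be the index of
$\al$ in $C_\be$, so that $\nu\in N\sm M$. Let $\calC_D$ be the largest
$\nu$-connected subset of $\calA$ containing $M$. Say that $\ga$
\emph{follows $D$} if $C_\ga\cap(\al+1)=C_\be\cap(\al+1)$; in that case
$\ga>\al$ and $h(\ga)>\nu$. The levels at which we shall repair $D$ are
those in
\[
Z_D=\Big\{\ga\ \Big|\ \ga\text{ follows $D$ and }
h(\ga)\in\om_2\cap\bigcup\calC_D\Big\}.
\]

\noindent\textbf{Claim 3.}
\emph{With this notation:
\begin{enumerate}
\item no member of $a$ follows $D$;
\item $\be$ is the only member of $N\cap\bigcup\calC_D$ which follows $D$;
\item $Z_D$ is disjoint from $a\cup N$;
\item if $D_1=\langle M_1,\al,\be_1\rangle$ is a defect and
$Z_D\cap Z_{D_1}\neq\emptyset$, then $\be_1=\be$.
\end{enumerate}}

Let $\al$ be in the reflected block of $v$. If $\ga\in a$ follows $D$, then
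$\si_v\sqsubseteq\ga$ by Lemma~\ref{Closed}(b). So $v$ follows $D$,
contrary to Claim 1(c). This proves (a). As $\rk(M)\geq\rk(N)$,
Lemma~\ref{Cluster} gives a $W\prec\HH$ with
$N\cap\bigcup\calC_D\subseteq W$ and $W\cap\om_2\subseteq\nu$. If
$\ga_0<\ga_1$ in $W$ both followed $D$, then $\ot(C_{\ga_1}\cap\ga_0)$
would lie in $W\cap(\nu,\om_2)$. This proves (b). If $\ga\in Z_D\cap N$,
then $h(\ga)$ would lie in $W\cap(\nu,\om_2)$, and with (a) this gives (c).
In (d), a common member $\ga$ shows that the two defects have the same
index $\nu$, and $h(\ga)$ witnesses that $\calC_D=\calC_{D_1}$. Now (b)
applies.

\medskip
Let $c\supseteq a\cup b$ be the $\calA$-closed set given by
Lemma~\ref{Sat}, so that $h(\ga)<\om_2$ for $\ga\in c\sm(a\cup b)$. The
diagram $d$ has the points of $e$, together with new points $z^\xi$ for all
$z\in X^e$ and $\xi\in c\cap l(z)$. We define its values at the edges
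$(u,\ga)$ with $\ga\in c$ by downward recursion on $\al=l(u)$. For a new
point $u=z^\al$ let $\pi_\ga u=z^\ga$, so that the new points form threads.
For $u\in X^e$ let
\[
\pi_\ga u=\begin{cases}
\pi^e_\ga u&\text{if }\ga\in a\cup b,\\
(\pi^e_\be u)^\ga&\text{if $\ga\in Z_D$ for a defect }
 D=\langle M,\al,\be\rangle,\\
*&\text{otherwise.}
\end{cases}
\]
Here $z^\ga$ for $\ga\geq l(z)>\al$ means $\pi_\ga z$ as computed in $d$,
which is already defined. There is no ambiguity, by Claim 3(c) and (d).
Since $a\cup b$ is closed, $\pi_\ga u=\pi^e_\ga u$ for all $u\in X^e$ and
$\ga\in a\cup b$. With Lemma~\ref{Thread}(a), this shows that $d$ extends
$e$, the type of $z^\xi$ being $z$.

Fix $M\in\calA$. We prove that $d$ respects $M$ at all pairs $(u,\ga)$, by
downward induction on $\al=l(u)$. By Lemma~\ref{Edge} we need only consider
$M$-edges, and we may assume that $\ga\in c$. Then $\de=\min(M\sm\al)$ is
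in $c$, and $\de\sqsubset\ga$. Also $M$ omits the index of $\al$ in
$C_\ga$. If $u$ is new, we are done by Lemma~\ref{Thread}(b). So let
$u\in X^e$.

Suppose first that $\de\in Z_D$ for a defect $D=\langle M_0,\al,\be\rangle$,
and let $z=\pi^e_\be u$, so that $\pi_\de u=z^\de$. Then $\ga$ follows $D$,
and $h(\de)$ witnesses that $M\in\calC_D$. If $h(\ga)<\om_2$, then
$\ga\in Z_D$. Otherwise $\ga\in a\cup b$, and so $\ga=\be$ by Claim 3(a)
and (b). Either way $\pi_\ga u=z^\ga$, which equals $\pi_\ga z^\de$ by
Lemma~\ref{Thread}(b) and the induction hypothesis.

Now suppose that $\de\notin Z_D$ for every defect $D$ at $\al$. Then
$\pi_\de u=\pi^e_\de u$, and $\langle M,\al,\ga\rangle$ is not a defect. So
if $\ga\in a\cup b$, we are done by Claim 2. Assume that
$\ga\notin a\cup b$. If $\ga$ were in $Z_D$ for a defect $D$ at $\al$, then
$h(\ga)$ would witness that $M\in\calC_D$, and $\de$ would be in $Z_D$.
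Hence $\pi_\ga u=*$. Likewise $\pi_\ga\pi_\de u=*$, unless $\ga\in Z_D$ for
a defect $D$ at $\de$.

We finish by excluding this possibility. It implies that $\ga\notin N$, so
$M\in\calA^q$, and that $\de\in b\sm a$. By Claim 1(a),
$C_\de\cap N\subseteq M$. As $\al\in C_\de\sm M$, the level $\al$ is not in
$N$, so it lies in the block of some $v$. By Lemma~\ref{Step},
$v\sqsubset\de$. Thus $v\in M\cap(\al,\de)$, contrary to the definition of
$\de$.

Therefore $s=\langle d,\calA\rangle$ is a condition extending $q$ and $r$,
and $x'=f_n(x)$ is as required.
\end{proof}

\begin{prop}\label{Proper}
The poset $\PP$ is proper, and hence preserves all cardinals.
\end{prop}
\begin{proof}
Let $N^*$ be countable. Any condition in $N^*$ can be extended by adding
$N$, so it suffices to show that every $q$ with $N\in\calA^q$ is
$N^*$-generic. Let $A\in N^*$ be a maximal antichain. By
Proposition~\ref{CC}, the levels of its members are bounded by an element
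of $N\cap\om_3$. Given an extension of $q$, strengthen it to lie below some
$p\in A$. Proposition~\ref{Main}, with $E=A\times\{*\}$, shows that it is
compatible with a member of $A\cap N^*$.
\end{proof}

\subsection{A space from a generic}

\begin{thm}\label{HS}
Assume CH and $\square_{\om_2}$. In a cardinal-preserving generic extension
there is a hereditarily separable, compact, scattered Hausdorff space $K$
with $|K|=hL(K)=\aleph_3$.
\end{thm}
\begin{proof}
Let $G$ be $\PP$-generic and let $X=\bigcup_{p\in G}X^p$. For $w\in X$, let
$U(w)$ be the union of the sets $U^p(w)$ with $p\in G$ and $w\in X^p$. By
Lemma~\ref{Dense}(b), $X$ has points at every level. Identify each
$u\in K=X\cup\{*\}$ with the characteristic function of
$\{w\mid u\in U(w)\}$, and give $K$ the topology it inherits from $2^X$.

We claim that $K$ is closed in $2^X$. The zero function is $*$, so let
$g\neq0$ be in the closure of $K$. Choose $w$ of least level with $g(w)=1$,
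and let $p\in G$ have $w\in X^p$. On $X^p$, the function $g$ agrees with
some member of $K$, and hence with its type $u$ over $p$. Then
$u\in U(w)$, so $u\neq*$ and $g(u)=1$. By minimality $u=w$. As $p$ was
arbitrary, $g=w$.

Thus $K$ is compact. It is scattered, since a point of least level in a
subset of $X$ is isolated in that subset. The sets
$\{u\in X\mid l(u)<\al\}$ form a strictly increasing open cover of $X$ of
length $\om_3$. So $|K|=hL(K)=\aleph_3$.

If $K$ is not hereditarily separable, there is a sequence
$\langle x_\xi\mid\xi<\om_1\rangle$ in $X$ such that no term is in the
closure of the earlier ones. Suppose that $p_0$ forces this. The sets of
points of type $x$ over $p$, for $p\in G$ with $x\in X^p$, form a
neighbourhood base at $x$. So for each $\xi$ there is a maximal antichain
$A_\xi$ below $p_0$ consisting of conditions $p$ for which some $x\in X^p$
satisfies
\[
p\Vdash\text{``$\dot x_\xi=x$, and no $\dot x_\zeta$ with $\zeta<\xi$ has
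type $x$ over $p$.''}
\]
Let $E_\xi$ be the set of these pairs $\langle p,x\rangle$, and let
$E=\bigcup_\xi E_\xi$. Note that $|E|\leq\aleph_1$. Take a countable $N^*$
containing $p_0$ and $\langle E_\xi\mid\xi<\om_1\rangle$, and let
$\eta=\rk(N)$. Take $q\leq p_0$ with $N\in\calA^q$ and $q\leq p$ for some
$\langle p,x\rangle\in E_\eta$. Let $\langle p',x'\rangle$ and $s$ be given
by Proposition~\ref{Main}. By elementarity,
$\langle p',x'\rangle\in E_\zeta$ for some $\zeta<\eta$. Then $s$ forces
that $\dot x_\zeta$ has type $x$ over $p$, contradicting $s\leq p$.
\end{proof}

\section{A biorthogonal system from mangals}\label{Bio}

In the graft, two points of a reflected block which have the same level
$\al$ and the same image under $\pi_{v[\al]}$ receive the same type over
$q$. So the proof of Theorem~\ref{HS} controls one point at a time, but not
two. We now show that no other construction can do better. We work in ZFC,
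fix an infinite cardinal $\ka$, and let $\mu=\ka^{++}$ and
$\la=\ka^{+++}$.

Let $E$ be a Banach space and let $\ep\geq0$. A family of pairs
$\langle y_\xi,\psi_\xi\rangle\in E\times E^*$ is an
\emph{$\ep$-biorthogonal system} if $\psi_\xi(y_\xi)=1$, and
$|\psi_\xi(y_\eta)|\leq\ep$ for $\xi\neq\eta$. It is \emph{biorthogonal} if
this holds with $\ep=0$. A sequence
$\langle\langle x_\al,\varphi_\al\rangle\mid\al<\la\rangle$ in
$E\times E^*$ is \emph{triangular} if $\varphi_\al(x_\al)=1$, and
$\varphi_\be(x_\al)=0$ for $\al<\be$.

\begin{defn}
An \emph{$\ep$-mangal} of a triangular sequence is a pair
$\langle B,\varphi\rangle$, where $B\subseteq\la$ has order type $\mu$ and
$\varphi\in E^*$, such that $\varphi(x_\al)=0$ for $\al\in B$, and for each
$\ga<\la$,
\[
|\varphi_\al(x_\ga)-\varphi(x_\ga)|\leq\ep
\quad\text{for all sufficiently large }\al\in B.
\]
\end{defn}

Each $x_\ga$ thus sees a tail of $B$ only through $\varphi$, up to $\ep$,
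and the members of that tail can be exchanged for one another.

\begin{prop}\label{Late}
Suppose that every subset of $\la$ of order type $\mu$ includes the first
coordinate of an $\ep$-mangal. Then there is an $\ep$-biorthogonal system
of length $\ka^+$, each of whose terms has the form
$\langle x_\al,\varphi_\al-\varphi\rangle$ with $\langle B,\varphi\rangle$
one of these mangals and $\al\in B$.
\end{prop}
\begin{proof}
We first choose mangals $\langle B_\eta,\varphi^\eta\rangle$ and ordinals
$\nu_\eta<\mu$ by recursion on $\eta<\ka^+$. Write $\al(\eta,\nu)$ for the
$\nu$-th element of $B_\eta$, and let
$\psi_{\eta,\nu}=\varphi_{\al(\eta,\nu)}-\varphi^\eta$. At stage $\eta$,
consider for $\nu<\mu$ the set
\[
Z_\nu=\big\{\ga<\la\ \big|\ |\psi_{\xi,\nu'}(x_\ga)|\leq\ep
\text{ for all }\xi<\eta\text{ and all }\nu'\in[\nu,\mu)\big\}.
\]
Since $\mu$ is regular and $\eta<\mu$, these sets cover $\la$. Since
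$\mu<\la$, some $Z_{\nu_\eta}$ has size $\la$. Choose
$\langle B_\eta,\varphi^\eta\rangle$ with $B_\eta\subseteq Z_{\nu_\eta}$.

Only now do we select one member of each $B_\eta$. Let
$\nu^*=\sup_{\eta<\ka^+}\nu_\eta$, which is less than $\mu$. By a second
recursion on $\eta$, choose $\nu(\eta)\in[\nu^*,\mu)$ so large that, with
$y_\xi=x_{\al(\xi,\nu(\xi))}$ and $\psi_\xi=\psi_{\xi,\nu(\xi)}$, we have
$|\psi_\eta(y_\xi)|\leq\ep$ for all $\xi<\eta$. For $\xi<\eta$ we also have
$|\psi_\xi(y_\eta)|\leq\ep$, by the choice of $B_\eta$ and because
$\nu(\xi)\geq\nu_\eta$. Finally, $\psi_\eta(y_\eta)=1$.
\end{proof}

Recall that the \emph{spread} $s(K)$ is the supremum of the sizes of the
discrete subspaces of $K$. A subset of a Boolean algebra is
\emph{irredundant} if none of its members lies in the subalgebra generated
by the others. An infinite compact scattered Hausdorff space $K$ is
zero-dimensional, and $|K|$ equals both the size of its clopen algebra and
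the density of $C(K)$.

\begin{thm}\label{Square}
Let $K$ be a compact scattered Hausdorff space with $|K|\geq\ka^{+++}$.
Then $C(K)$ has a biorthogonal system of size $\ka^+$, the square $K^2$ has
a discrete subspace of size $\ka^+$, and the clopen algebra of $K$ has an
irredundant subset of size $\ka^+$. In particular, $|K|\leq s(K^2)^{++}$
for every infinite compact scattered Hausdorff space $K$.
\end{thm}
\begin{proof}
Well-order $K$ so that the Cantor--Bendixson rank is nondecreasing; then
initial segments are open. For $\al<\la$ let $p_\al$ be the $\al$-th point,
and choose a clopen $U_\al$ with
$p_\al\in U_\al\subseteq\{p_\be\mid\be\leq\al\}$. Let $x_\al$ be the
characteristic function of $U_\al$, and let $\varphi_\al$ be evaluation at
$p_\al$. This is a triangular sequence.

Let $A\subseteq\la$ have order type $\mu$. The set $F$ of complete
accumulation points of $\{p_\al\mid\al\in A\}$ is nonempty, so there is a
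clopen $O$ such that $O\cap F$ is a singleton $\{q\}$. Then
$B=\{\al\in A\mid p_\al\in O\}$ has order type $\mu$, and by compactness
$\langle p_\al\mid\al\in B\rangle$ converges to $q$. In particular
$q\notin U_\al$ for $\al\in B$. So $B$ and evaluation at $q$ form a
$0$-mangal.

Proposition~\ref{Late} now gives clopen sets $W_\xi$ and points
$u_\xi\in W_\xi$ and $w_\xi\notin W_\xi$, for $\xi<\ka^+$, such that
$W_\eta$ does not separate $u_\xi$ from $w_\xi$ when $\eta\neq\xi$. This is
a biorthogonal system. The sets $W_\xi\times(K\sm W_\xi)$ witness that the
pairs $\langle u_\xi,w_\xi\rangle$ form a discrete set. The clopen sets
which do not separate $u_\xi$ from $w_\xi$ form a subalgebra, so the
$W_\xi$ are irredundant.
\end{proof}

For the last result we use the theorem of Namioka and Phelps \cite{NP} that
in the dual of an Asplund space, every nonempty weak$^*$ compact set has
nonempty relatively weak$^*$ open subsets of arbitrarily small norm
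diameter.

\begin{thm}\label{Asplund}
Every Asplund space $E$ of density at least $\ka^{+++}$ has an
$\ep$-biorthogonal system of size $\ka^+$ for each $\ep\in(0,1)$.
\end{thm}
\begin{proof}
By the Hahn--Banach Theorem there is a triangular sequence with
$\|\varphi_\al\|=1$ and $\|x_\al\|\leq2$. Given $A\subseteq\la$ of order
type $\mu$, let $F$ be the set of weak$^*$ complete accumulation points of
$\{\varphi_\al\mid\al\in A\}$. Each of these vanishes on $x_\al$ for
$\al\in A$. Choose $\varphi\in F$ and a weak$^*$ closed neighbourhood $O$
of $\varphi$ such that $O\cap F$ has diameter less than $\ep/2$. Let
$B=\{\al\in A\mid\varphi_\al\in O\}$.

If $|\varphi_\al(x_\ga)-\varphi(x_\ga)|>\ep$ for $\mu$ many $\al\in B$,
then a complete accumulation point $\varphi'$ of these functionals lies in
$O\cap F$ and satisfies $|\varphi'(x_\ga)-\varphi(x_\ga)|\geq\ep$, which is
impossible. So $\langle B,\varphi\rangle$ is an $\ep$-mangal, and
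Proposition~\ref{Late} applies.
\end{proof}

For $\ka=\aleph_0$, neither theorem can be proved with $\aleph_2$ in place
of $\aleph_3$. The space $K$ of \cite{BK} has size $\aleph_2$ and
hereditarily separable finite powers. So $C(K)$ is weakly hereditarily
Lindel\"of, whereas the vectors of an $\ep$-biorthogonal system with
$\ep<1$ are weakly discrete. Theorem~\ref{HS} shows that $K^2$ cannot be
replaced by $K$ in Theorem~\ref{Square}. Our way of finding mangals depends
on isolated points or small open sets, however. We must leave open whether
every Banach space of density at least $\aleph_3$ has an uncountable
biorthogonal system.

\end{document}
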